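\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Online Flow Time Scheduling for Every Symmetric Norm, \\ With and Without Clairvoyance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online preemptive scheduling on a single machine, where the objective is a symmetric norm of the flow times and the algorithm gets no extra speed. The two extreme objectives, total and maximum flow time, are well understood. For the norms between them, which trade average performance against fairness, the competitive ratio has been open even when processing times are known. For the $\ell_2$-norm and $n$ jobs, the best bounds were $\Omega(n^{1/10})$ (Bansal and Pruhs, STOC'03) and $\cO(n^{1/3})$ (Kuo).

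We determine the competitive ratio of \emph{every} symmetric norm up to logarithmic factors. We define an explicit quantity $\Gamma$ and show that no randomized clairvoyant algorithm is better than $\Omega(\Gamma/\log n)$-competitive. We then give a deterministic $\cO(\Gamma\log n)$-competitive algorithm that learns the processing time of a job only after completing a constant fraction of it, and a randomized $\cO(\Gamma\log^5 n)$-competitive algorithm that is non-clairvoyant. Thus, for every symmetric norm, clairvoyance is worth at most a polylogarithmic factor. For the $\ell_p$-norm, the ratio is $\tilde\Theta(n^{(p-1)/(p(2p-1))})$, which is $\tilde\Theta(n^{1/6})$ for $p=2$. The sum of the $k$ largest flow times admits the ratio $\cO(\log n)$ for every $k$, and the hardest symmetric norm has ratio $\tilde\Theta(n^{1/3})$. All upper bounds come from one black-box reduction to total flow time.
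\end{abstract}

\thispagestyle{empty}
\newpage
\tableofcontents
\newpage

\section{Introduction}

We consider $n$ jobs that arrive online and must be processed on one machine, with preemption. The \emph{flow time} $F_j$ of a job $j$ is its completion time minus its release date. An algorithm is \emph{$c$-competitive} for an objective if, on every instance, its expected cost is at most $c$ times the offline optimum. Randomized algorithms face an oblivious adversary.

For the total flow time $\sum_j F_j$, we know well how the competitive ratio depends on the information given to the scheduler:
\begin{description}
\itemsep0pt
\item[Clairvoyance:] If processing times are revealed on arrival, then Shortest-Remaining-Processing-Time (SRPT) is optimal~\cite{Sch68}.
\item[Delayed clairvoyance:] In the \emph{$\alpha$-clairvoyant} model~\cite{YT17}, a processing time is revealed once an $\alpha$-fraction of the job is done. Lindermayr and Schl\"oter~\cite{LS26} proved that the ratio is $\Theta(\frac1{1-\alpha})$. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai~\cite{GKLSY25} obtained the exact deterministic ratio $\lceil\frac1{1-\alpha}\rceil$.
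\item[Non-clairvoyance:] If a processing time is revealed only on completion, then the randomized ratio is $\Theta(\log n)$~\cite{MPT94,KP03,BL04}, and the deterministic ratio is $\Omega(n^{1/3})$~\cite{MPT94}.
\end{description}

All of these algorithms can starve individual jobs. First-In-First-Out (FIFO) starves nobody and minimizes the maximum flow time~\cite{BCM98}, but its total flow time can be very large. The standard compromise is to minimize an $\ell_p$-norm of the vector $F=(F_1,\ldots,F_n)$. Another natural choice is the sum $\Top_k(F)$ of the $k$ largest flow times, which measures tail latency. Both are \emph{symmetric norms}, that is, norms that are invariant under permutations and sign changes of the coordinates.

For these objectives, even the clairvoyant case has remained open. Bansal and Pruhs~\cite{BP10} proved a lower bound of $\Omega(n^{(p-1)/(p(3p-1))})$ for the $\ell_p$-norm, and most later work has given the algorithm a faster machine. At unit speed, SRPT and FIFO are both $\Theta(\sqrt n)$-competitive for $p=2$. Kuo~\cite{Kuo} was the first to beat them, with an $\cO(n^{1/3})$-competitive clairvoyant algorithm that is given an estimate of $n$. This leaves a polynomial gap to the lower bound of $\Omega(n^{1/10})$.

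Lindermayr and Schl\"oter~\cite{LS26} suggest studying delayed clairvoyance under other objectives. For norms, this leads to two questions. What is the best competitive ratio for a given norm? How much information about the jobs is needed to achieve it? We answer both for all symmetric norms, up to logarithmic factors.

\subsection{Our Results}

Fix a symmetric norm $\norm\cdot$ on $\mathbb R^n$, where $n\ge2$. Let $\varphi(k)$ be the norm of a vector with $k$ ones and $n-k$ zeros, and scale the norm such that $\varphi(1)=1$. Define
\[
K_M:=\Big\lceil\frac{M}{\varphi(M)}\Big\rceil
\qquad\text{and}\qquad
\Gamma:=\min_{M\in\{1,\ldots,n\}}\ \max\Big\{\frac{\varphi(n)}{\varphi(M)},\ \varphi(K_M)\Big\}.
\]
The algorithm knows the norm, and therefore $n$; we return to unknown $n$ below. As is usual for multilevel feedback algorithms, it also knows some positive lower bound on the processing times. We scale time such that this bound is $1$. None of our ratios depends on the processing times. Our two main theorems are the following.

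\begin{theorem}\label{thm:main}
For every symmetric norm of the flow times, there exist
\begin{enumerate}[(i)]
\itemsep0pt
\item for every $\alpha\in[0,1)$, a deterministic $\alpha$-clairvoyant algorithm with competitive ratio $\cO\big(\frac{\Gamma\log n}{(1-\alpha)^2}\big)$, and
\item a randomized non-clairvoyant algorithm with competitive ratio $\cO(\Gamma\log^5n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lb}
For every symmetric norm of the flow times, every randomized clairvoyant algorithm has competitive ratio $\Omega(\Gamma/\log n)$.
\end{theorem}

The constants do not depend on the norm. Hence, up to polylogarithmic factors, clairvoyant, $\alpha$-clairvoyant (for constant $\alpha<1$), and randomized non-clairvoyant algorithms all have the same optimal ratio $\Gamma$. Randomization is necessary in part (ii), because total flow time has $\Gamma=1$.

Evaluating $\Gamma$ gives the following bounds, where $\tilde\Theta$ hides factors polylogarithmic in $n$.

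\begin{corollary}\label{cor:examples}
The following statements hold in each of these three models.
\begin{enumerate}[(a)]
\itemsep0pt
\item The optimal ratio for the $\ell_p$-norm is $\tilde\Theta\big(n^{(p-1)/(p(2p-1))}\big)$.
\item The ratio is polylogarithmic for $\Top_k(F)$ for every $k$, and for $\sum_jF_j+a\max_jF_j$ for every $a\ge0$. With clairvoyance or $\alpha$-clairvoyance it is $\cO(\log n)$.
\item The largest optimal ratio of any symmetric norm is $\tilde\Theta(n^{1/3})$.
\end{enumerate}
\end{corollary}

Part (a) improves the exponents of both the lower bound of~\cite{BP10} and the upper bound of~\cite{Kuo}. We are not aware of earlier polylogarithmic bounds at unit speed for the objectives in part~(b), apart from the extreme cases. The next theorem shows that the factor $\log n$ in Theorem~\ref{thm:main}(i) is nearly necessary, since $\Top_k$ has $\Gamma=1$.

\begin{theorem}\label{thm:topk}
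For infinitely many $n$ there is a $k$ such that every randomized clairvoyant algorithm has competitive ratio $\Omega(\log n/\log\log n)$ for $\Top_k$.
\end{theorem}

The $\ell_p$-norm is defined for all $n$, so we can also ask for algorithms that do not know the number of jobs. This changes the exponent, for $p=2$ from $1/6$ to $1/4$.

\begin{theorem}\label{thm:unknown}
Fix $p\in(1,\infty)$ and $\alpha\in[0,1)$. There is a deterministic $\alpha$-clairvoyant algorithm that does not know $n$ and is $\cO(n^{(p-1)/p^2}\log n)$-competitive for the $\ell_p$-norm. Every randomized clairvoyant algorithm that does not know $n$ has ratio $\Omega(n^{(p-1)/p^2}/\log^2n)$ for infinitely many $n$.
\end{theorem}

All upper bounds follow from a single reduction (Theorem~\ref{thm:reduction}). It takes any \emph{locally competitive} rule for total flow time, meaning a rule that never has many more unfinished jobs than necessary. It returns an algorithm for the given norm that needs no further information about the jobs.

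\subsection{Further Related Work}

With speed $1+\varepsilon$, Bansal and Pruhs~\cite{BP10} showed that SRPT, Shortest-Job-First, and Shortest-Elapsed-Time-First have ratios for $\ell_p$-norms that depend only on $\varepsilon$. Results of this type have been extended to symmetric norms~\cite{GGKT08} and to identical machines~\cite{FM11}. Offline, the $\ell_p$-norm of flow time admits a constant-factor approximation~\cite{ARW24}. For total flow time, constant ratios are also known when the scheduler receives only approximate processing times, either on arrival~\cite{GKPW26} or later~\cite{GKLSY26b}.

Several earlier ideas enter our proofs. Kuo's algorithm~\cite{Kuo} follows SRPT with a delay and lets starving jobs overtake. Our algorithm also follows a simulated schedule with a delay, but it selects the overtaking work differently, and without knowing remaining processing times. Deciding between groups of jobs by their numbers of unfinished jobs goes back to Bansal and Dhamdhere~\cite{BD07}. Our non-clairvoyant base rule is a variant of the randomized multilevel feedback algorithm~\cite{KP03,BL04}, and its analysis follows the ideas of those papers. Finally, the lower bound of~\cite{BP10} combines one large job with two streams of smaller jobs. We refine it to a cascade of logarithmically many streams, which we repeat.

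\subsection{Organization}

Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:analysis} analyzes it and derives the upper bounds. The non-clairvoyant base rule is given in Appendix~\ref{app:mlf}. All lower bounds are proved in Appendix~\ref{app:lb}.

\section{The Algorithm}\label{sec:algo}

Job $j$ has release date $r_j>0$ and processing time $p_j\ge1$. Jobs are indexed in order of release, and $p(S):=\sum_{j\in S}p_j$. A schedule may share the machine among several jobs. It is \emph{non-idling} if it uses the full machine whenever a released job is unfinished. At every time, non-idling schedules have the least possible total remaining work. Logarithms are to base $2$, and $Z$ denotes the optimal objective value.

We use the following standard facts, with the convention $\varphi(k):=\varphi(n)$ for $k>n$.

\begin{observation}\label{obs:norm}
Let $v\in\mathbb R^n$ be nonnegative, and let $k\ge1$ be an integer.
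\begin{enumerate}[(a)]
\itemsep0pt
\item Any $k$ coordinates of $v$ sum to at most $\frac{k}{\varphi(k)}\norm v$.
\item $\varphi(k)$ is nondecreasing, and $\varphi(k)/k$ is nonincreasing.
\item If $\norm v_\infty\le a$ and $\norm v_1\le ka$, then $\norm v\le a\,\varphi(k)$.
\end{enumerate}
\end{observation}

\begin{proof}
By convexity and invariance under sign changes, the norm is monotone on nonnegative vectors. For (a), set the other coordinates to zero and average over all permutations of the $k$ chosen ones. Neither step increases the norm. For (b), apply (a) to $k+1$ coordinates of a vector with $k$ ones. For (c), note that $v/a$ is a convex combination of $0/1$-vectors with at most $k$ ones.
\end{proof}

Our algorithm calls a deterministic online algorithm $\cA$, the \emph{base rule}. For an instance, let $\opt(t)$ be the least number of released, unfinished jobs that any schedule can have at time $t$.

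\begin{definition}[Local base rule]\label{def:local}
Let $\rho\ge1$ be an integer and let $\delta\ge0$. A non-idling rule $\cA$ is \emph{$(\rho,\delta)$-local} for a job sequence if the following holds for every instance that consists of consecutive jobs of the sequence, with arbitrary nondecreasing release dates. The set of times $t$ at which $\cA$ has more than $\rho\cdot\opt(t)$ released, unfinished jobs has measure at most $\delta$.
\end{definition}

SRPT has exactly $\opt(t)$ unfinished jobs at every time $t$~\cite{Sch68}, so it is $(1,0)$-local. For $\alpha\in(0,1)$ we use the following known result; the rule of~\cite{LS26} would also do, with a larger constant.

\begin{theorem}[\cite{GKLSY25}; see also \cite{GKLSY26a}]\label{thm:slf}
The deterministic, non-idling, $\alpha$-clairvoyant rule Shortest-Lower-Bound-First has at most $\lceil\frac1{1-\alpha}\rceil\cdot\opt(t)$ unfinished jobs at every time $t$, on every instance.
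\end{theorem}

\paragraph{Intuition}
Fix $M$, and let $x=Z/\varphi(M)$. In an optimal schedule, no flow time exceeds $Z$, fewer than $M$ flow times exceed $x$, and those sum to at most $K_MZ$. We aim for a schedule with the same features, up to logarithmic factors. Delaying \emph{all} jobs by $x$ costs $\frac{\varphi(n)}{\varphi(M)}Z$. Further delays that are each at most $Z$ and sum to $K_MZ$ cost $\varphi(K_M)Z$. These are the two terms in $\Gamma$.

The base rule falls short in two ways. First, it may starve a job for much longer than $Z$. We therefore let it control only the recent jobs, and we serve older jobs whenever few recent ones are waiting. The recent jobs that wait then take over the backlog from the older ones. The meaning of ``few'' is set by a threshold that we double until the older jobs are gone.

Second, the base rule may keep many jobs waiting although their total remaining work is below~$x$, and the optimum may pay almost nothing for that work. We therefore only simulate the schedule described so far. The machine follows the simulation with a small delay, and it spends this delay on completing waiting jobs ahead of the simulation.

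\paragraph{Plan and Machine}
The simulated schedule is called the \emph{plan}. It is a non-idling schedule for the given instance, and it has its own clock. Unless we say \emph{real time}, all times refer to this clock. A released job is \emph{pending} until the plan completes it, and its \emph{volume} is its remaining work in the plan. The \emph{lead} $a_j\ge0$ of job $j$ is the work that the machine has done on $j$ minus the work that the plan has done on $j$. A pending job is \emph{open} if the machine has not completed it.

The machine executes the plan and skips the work that it has already done. That is, when the plan processes a job of positive lead, the lead decreases and no real time is used. If the plan shares the machine, then the jobs of zero lead receive the real capacity in proportion to their rates. At certain times, called \emph{checkpoints}, the plan is paused and the machine does extra work, which increases leads.

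\paragraph{Algorithm Description}
The algorithm has a parameter $M\in\{1,\ldots,n\}\cup\{\infty\}$ and knows $\rho$. It maintains a guess $X$ for $Z$, initially $1$, and a threshold $\kappa$, initially $0$. We always write
\[
x:=X/\lfloor\varphi(M)\rfloor\qquad\text{and}\qquad y:=2x,
\]
where $x:=0$ and $1/\varphi(M):=0$ if $M=\infty$. Let $m(t)$ be the minimum of $M$ and the number of jobs released by time $t$, or $1$ if none has been released. Let $K(t):=K_{m(t)}$ and $L(t):=\log(8K(t))$. Both are nondecreasing in $t$.

Time is divided into \emph{phases}, the first of which starts at time $0$. The jobs pending at the start of a phase are its \emph{old} jobs. The jobs released later in the phase, up to and including its end, are its \emph{new} jobs. Each phase runs a fresh copy of $\cA$ on its new jobs. The \emph{local clock} of this copy advances only while the plan serves new jobs. The plan is defined by the following rule.
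\begin{quote}
If more than $\rho\kappa$ new jobs are pending, or if no old job is pending, then serve the pending new jobs (if any) according to $\cA$. Otherwise, serve the first pending old job.
\end{quote}

A phase consists of \emph{rounds}, during which $X$ and $\kappa$ are fixed. A round that starts at time $u$ has the checkpoints $u,u+x,u+2x,\ldots,u+2X$, unless it ends early. If $x=0$, then every time in the round is a checkpoint. At a checkpoint, the algorithm performs three steps.
\begin{enumerate}
\item \textbf{Probe.} The machine processes open old jobs until none is left or the total lead of the old jobs is at least $y$.
\item \textbf{Sweep.} Let $a$ denote the current smallest lead of an open new job. As long as there is an open new job and
\[
\sum_{j\text{ new}}\min\{a_j,a\}<2y,
\]
the machine processes all open new jobs of lead $a$ at equal rates. The sum includes new jobs that are no longer open.
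\item \textbf{Test.} If the checkpoint lies in $[u+X,u+2X]$, then test whether the old jobs have total volume at most $y$ and at most $4\rho^2\kappa$ new jobs are open.
\end{enumerate}

A job is \emph{held} if it is open and was released no later than the most recent checkpoint. Let $h(t)$ be the number of held jobs at time $t$. A \emph{stage} is a maximal time interval in which $X$ is constant. A round ends at the first time $t$ at which one of the following rules applies, where (R1) has precedence. The next round starts immediately.
\begin{enumerate}[(R1)]
\item The integral of $h$ over the current stage reaches $150\rho^2K(t)L(t)X$. Then double $X$.
\item A test succeeds. Then start a new phase and set $\kappa:=0$.
\item The test at time $u+2X$ fails. Then we say that the round \emph{fails}. If $\kappa<2K(t)$, set $\kappa:=2\kappa+1$. Otherwise, double $X$.
\end{enumerate}
If $x=0$, then probes and sweeps do nothing, and the plan is the real schedule.

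\paragraph{Properties}
We first check that this is an online algorithm with the same information as $\cA$. In each step of the execution, the real time that passes equals the plan time that passes plus the change in total lead. Hence,
\begin{equation}\label{eq:clock}
\text{real time}=\text{plan time}+\sum_ja_j .
\end{equation}
So the algorithm learns of each release before the plan needs it. Since leads are nonnegative, it also sees each signal and each completion before the plan needs it. The test can be evaluated too. If no old job is open after the probe, then the old volume equals the old lead, which is known. Otherwise, the old volume exceeds the old lead, which is at least $y$. This argument also gives the first part of the following observation.

\begin{observation}\label{obs:basic}
\begin{enumerate}[(a)]
\itemsep0pt
\item When a phase ends, none of its old jobs is open.
\item Within a phase, $\kappa$ is nondecreasing and satisfies $\kappa<4K(t)$. Up to time $t$, it takes at most $L(t)$ values.
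\item The real schedule is non-idling.
\end{enumerate}
\end{observation}

For (b), note that $\kappa$ has the form $2^i-1$ and grows only when $\kappa\le2K(t)-1$. For (c), note that the machine idles only if no job is pending, and then all leads are zero and both clocks agree.

\section{Analysis of the Algorithm}\label{sec:analysis}

In this section we prove the following reduction.

\begin{theorem}\label{thm:reduction}
Suppose that $\cA$ is $(\rho,\delta)$-local for the given job sequence, where $\delta\le Z/\varphi(M)$. Let $K:=K_{\min\{M,n\}}$. Then the flow times of the algorithm satisfy
\[
\norm F\le\cO(\log n)\cdot\Big(\rho^2\varphi(K)+\frac{\varphi(n)}{\varphi(M)}\Big)\cdot Z .
\]
\end{theorem}

We first bound the delay of the machine and show that sweeps are effective. We then compare the plan with an optimal schedule, and conclude that the guess $X$ stops growing once it reaches $Z$.

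\subsection{Leads and Sweeps}

\begin{lemma}\label{lem:lead}
At every moment, the total lead is at most $y\,(5+4\ln n)$.
\end{lemma}

\begin{proof}
We claim that, at all times and for every $s>0$,
\begin{equation}\label{eq:harmonic}
s\cdot|\{j\text{ new}\mid a_j\ge s\}|\le2y .
\end{equation}
New jobs arrive with zero lead, executing the plan does not increase leads, and $y$ never decreases. So the set in~\eqref{eq:harmonic} grows only at a moment when a sweep raises some leads to exactly $s$. Just before this moment, the condition of the sweep holds and $a$ tends to $s$. By continuity, we have $\sum_{j\text{ new}}\min\{a_j,s\}\le2y$ at this moment, which implies~\eqref{eq:harmonic}.

By~\eqref{eq:harmonic}, the $i$th largest lead of a new job is at most $2y/i$. Thus, the new jobs have total lead at most $2y(1+\ln n)$. When a phase ends, its old jobs have total volume, and hence total lead, at most $y$. So the old jobs of the next phase start with total lead at most $y+2y(1+\ln n)$. A probe never raises their total lead above $y$. Adding the bounds for old and new jobs proves the lemma.
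\end{proof}

The next lemma says that a sweep exploits any small set that contains most of the volume, although the algorithm does not know this set.

\begin{lemma}\label{lem:sweep}
Consider a checkpoint and a set $B$ of new jobs such that the other new jobs have total volume at most $y$. After the sweep, at most $2|B|$ new jobs are open.
\end{lemma}

\begin{proof}
If $y=0$, then every pending new job is in $B$. So let $y>0$, and suppose that some new job is open after the sweep. Let $a$ be the smallest lead of such a job. Since the sweep has stopped, we have $\sum_{j\text{ new}}\min\{a_j,a\}\ge2y$. A lead is at most the volume of its job, so the new jobs outside $B$ have total lead at most $y$. Hence $|B|\,a\ge y$. Every open new job has lead at least $a$, so at most $y/a\le|B|$ of them lie outside $B$.
\end{proof}

\subsection{Comparing the Plan with an Optimal Schedule}\label{sec:compare}

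In this subsection and the next, we fix a stage with $X\ge Z$. Then $x\ge Z/\varphi(M)\ge\delta$. We also fix an optimal schedule, with flow times $F^*$. Since $\varphi(1)=1$, we have $F^*_j\le Z\le X$ for every job $j$.

A job is \emph{long} if $F_j^*>x$. Let $S(t)$ be the set of long jobs that are released and unfinished at time $t$ in the optimal schedule, and let $c(t):=|S(t)|$.

\begin{observation}\label{obs:opt}
For every time $t$, the following holds.
\begin{enumerate}[(a)]
\itemsep0pt
\item Every job in $S(t)$ is released after time $t-X$.
\item By time $t+x$, the optimal schedule completes all jobs outside $S(t)$ that are released by time $t$.
\item The long jobs released by time $t$ satisfy $\sum_jF^*_j\le K(t)X$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (a) and (b) follow from the definitions. If $M$ is finite, then there are fewer than $M$ long jobs, as otherwise $\norm{F^*}>x\varphi(M)\ge Z$. So at most $m(t)$ long jobs are released by time $t$, and (c) follows from Observation~\ref{obs:norm}(a) and (b).
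\end{proof}

For a time $t$ in the stage, let $I_t$ be the instance that consists of the new jobs of the current phase that are released by time $t$. In $I_t$, the release date of a job is the reading of the local clock at its arrival. Let $\theta(t)$ be the reading of the local clock at time $t$. Up to local time $\theta(t)$, the copy of $\cA$ has produced the schedule of $\cA$ on $I_t$. Definition~\ref{def:local} applies to $I_t$, and we use it in two ways.

\begin{lemma}[New jobs]\label{lem:new}
After the sweep at a checkpoint $t$ of the stage, at most $2\rho(\rho\kappa+c(t))$ new jobs are open.
\end{lemma}

\begin{proof}
Let $s\le t$ be the earliest time in the phase such that the plan serves new jobs throughout $[s,t)$. Possibly $s=t$. Let $Q$ be the set of new jobs that are released before $s$ and pending at $s$. If the phase starts at $s$, then $Q$ is empty. Otherwise, the plan idles or serves an old job just before $s$. In both cases $|Q|\le\rho\kappa$, because $\kappa$ is nondecreasing within the phase.

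Consider the following schedule for $I_t$. It follows $\cA$ until local time $\theta(s)$. From then on, it ignores $Q$ and processes the new jobs released in $[s,t]$ exactly as the optimal schedule does from time $s$ on. This is feasible, because the local clock runs at full speed during $[s,t)$. By Observation~\ref{obs:opt}(b), only jobs of $Q\cup S(t)$ are unfinished at local time $\theta(t)+x$. Hence, in $I_t$ we have $\opt(\theta)\le\rho\kappa+c(t)$ for all $\theta\ge\theta(t)+x$.

Now let $\cA$ continue on $I_t$, and let $B$ be its set of unfinished jobs at local time $\theta(t)+x+\delta$. No job of $I_t$ arrives after $\theta(t)$. So $\cA$ has at least $|B|$ unfinished jobs during an interval that starts at $\theta(t)+x$ and has length greater than $\delta$. Definition~\ref{def:local} therefore gives $|B|\le\rho(\rho\kappa+c(t))$.

The new jobs outside $B$ are completed within $x+\delta$ units after $\theta(t)$. Thus, their total volume at time $t$ is at most $x+\delta\le y$, and the claim follows from Lemma~\ref{lem:sweep}.
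\end{proof}

The second lemma shows that a single moment at which the optimum has few long jobs suffices to get rid of the old jobs.

\begin{lemma}[Old jobs]\label{lem:old}
Consider a round of the stage that starts at time $u$, and a time $t\ge u+X$ in this round. If $c(t)\le\kappa$, then the old jobs have total volume at most $y$ at time $t$.
\end{lemma}

\begin{proof}
We may assume that some old job is pending at time $t$, and hence throughout $[u,t]$. Let $S:=S(t)$. By Observation~\ref{obs:opt}(a), all jobs of $S$ are released after $u$, so they are new and belong to~$I_t$.

Consider a non-idling schedule for $I_t$ that processes a job of $S$ only when no other job is available. Whenever it processes $S$ at a local time $\theta$, we have $\opt(\theta)\le|S|\le\kappa$ and $\theta\ge\theta(u)$. On the other hand, an old job is pending throughout $[u,t]$. So the plan serves new jobs in this interval only when more than $\rho\kappa$ of them are pending. Therefore, $\cA$ has more than $\rho\kappa$ unfinished jobs at almost all local times in $[\theta(u),\theta(t)]$. By Definition~\ref{def:local}, our schedule does at most $\delta$ units of work on $S$ before $\theta(t)$.

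Both this schedule and $\cA$ are non-idling on $I_t$, so they have the same remaining work at $\theta(t)$. Thus, the new jobs have total volume at least $p(S)-\delta$ at time $t$. The plan is non-idling, so the total volume of all pending jobs is at most the remaining work of the optimal schedule. By Observation~\ref{obs:opt}(b), this is at most $p(S)+x$. The old jobs therefore have total volume at most $x+\delta\le y$.
\end{proof}

If $c(t)\le\kappa$, then the bound of Lemma~\ref{lem:new} is at most $4\rho^2\kappa$. Combining both lemmas, we obtain the following.

\begin{corollary}\label{cor:test}
If a test at a time $t$ of the stage fails, then $c(t)\ge\kappa+1$.
\end{corollary}

\subsection{Bounding the Guess}

\begin{lemma}\label{lem:guess}
If $X\ge Z$, then $X$ is not doubled again.
\end{lemma}

\begin{proof}
Suppose that our stage starts at time $u_0$ and ends with a doubling at time $t$. In this proof, we write $K=K(t)$ and $L=L(t)$. For $s\in[u_0,t]$, let $\bar c(s)$ be the value of $c$ at the latest checkpoint up to time $s$.

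All rounds of the stage except the last end at checkpoints. So if $x>0$, then the checkpoints of the stage lie on a grid of spacing $x$. A long job $j$ is counted by $c$ at no more than $F_j^*/x+1\le2F_j^*/x$ grid points. If $x=0$, then $\bar c=c$. In both cases, Observation~\ref{obs:opt}(c) yields
\begin{equation}\label{eq:total}
\int_{u_0}^t\bar c(s)\,ds\le2KX .
\end{equation}
If a round $[u,u+2X]$ of the stage fails with threshold $\kappa$, then all of its tests fail. Since $u+X$ is a checkpoint, Corollary~\ref{cor:test} gives
\begin{equation}\label{eq:failed}
\int_{u+X}^{u+2X}\bar c(s)\,ds\ge(\kappa+1)X .
\end{equation}
Together, \eqref{eq:total} and~\eqref{eq:failed} imply $\kappa<2K$ for every such round. So the doubling at time $t$ is not caused by (R3).

It remains to exclude (R1). Number the phases that contain a round of the stage $1,\ldots,q$. Let $\kappa_i$ be the largest threshold in phase $i$ up to time $t$. Let $\kappa_0$ be the final threshold of the phase before phase~$1$, or $0$ if there is no such phase. Observation~\ref{obs:basic}(b) gives $\kappa_0,\kappa_1<4K$. Every phase $i\ge2$ starts within the stage. If $\kappa_i>0$, then it contains a failed round with threshold $(\kappa_i-1)/2$, which contributes at least $\kappa_iX/2$ to~\eqref{eq:total}. Hence $\sum_{i\ge2}\kappa_i\le4K$, and
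\begin{equation}\label{eq:kappa}
\sum_{i=0}^q\kappa_i\le12K .
\end{equation}

At most $4\rho^2\kappa_{i-1}$ old jobs are open during phase $i$, by the successful test that started this phase and Observation~\ref{obs:basic}(a). The held new jobs were open after the latest sweep, so Lemma~\ref{lem:new} bounds their number. For a time $s$ of the stage in phase $i$, we get
\[
h(s)\le4\rho^2\kappa_{i-1}+2\rho^2\kappa_i+2\rho\,\bar c(s).
\]
Within the stage, the rounds of a phase have distinct thresholds. So each phase covers at most $2LX$ time units of the stage. With~\eqref{eq:total} and~\eqref{eq:kappa}, we conclude that
\[
\int_{u_0}^th(s)\,ds\le2LX\cdot6\rho^2\cdot12K+4\rho KX<150\rho^2KLX .
\]
Thus, (R1) does not apply at time $t$ either, a contradiction.
\end{proof}

\subsection{Flow Times and the Proof of Theorem~\ref{thm:reduction}}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
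Let $X$, $x$, and $y$ now denote the final values. The initial guess is $1\le Z$, so Lemma~\ref{lem:guess} gives $X<2Z$. Consequently, $x\le4Z/\varphi(M)$. Let $L:=\log(8K)$, and note that $K(t)\le K$ and $L(t)\le L$ at all times.

Let $G_j$ be the amount of plan time during which job $j$ is held. A checkpoint occurs within $x$ time units of $r_j$. From then on, $j$ is held until the machine completes it. By~\eqref{eq:clock} and Lemma~\ref{lem:lead},
\begin{equation}\label{eq:flow}
F_j\le G_j+x+y\,(5+4\ln n).
\end{equation}

We bound the sum and the maximum of the values $G_j$. Rule (R1) limits the integral of $h$ in every stage, and the guesses of all stages sum to less than $2X$. Hence,
\[
\sum_jG_j=\int h(t)\,dt\le300\rho^2KLX .
\]
In a phase, each round that does not end with a doubling either increases $\kappa$ or is the last one. So there are at most $L$ such rounds, each of length at most $2X$. The rounds that end with a doubling have total length at most $2X$. Thus, a phase lasts at most $2(L+1)X$. By Observation~\ref{obs:basic}(a), a job is open in at most two phases. Since $L\ge3$, we get $G_j\le4(L+1)X\le6LX$.

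Parts (c) and (b) of Observation~\ref{obs:norm} now give
\[
\norm G\le6LX\cdot\varphi(50\rho^2K)\le300\rho^2LX\,\varphi(K).
\]
By~\eqref{eq:flow}, we have $\norm F\le\norm G+\cO(x\log n)\cdot\varphi(n)$. The theorem follows because $K\le n$.
\end{proof}

\subsection{Applications and the Proof of Theorem~\ref{thm:main}}

For non-clairvoyant scheduling we need the following base rule, which we construct in Appendix~\ref{app:mlf}. Here $p_{\max}:=\max_jp_j$.

\begin{lemma}\label{lem:mlf}
There is a distribution over deterministic, non-idling, non-clairvoyant rules and an integer $\rho=\cO(\log^2n)$, both depending only on $n$, with the following property. For every fixed sequence of $n$ jobs, the sampled rule is $(\rho,p_{\max}/n)$-local with probability at least $1-2n^{-5}$.
\end{lemma}

Definition~\ref{def:local} quantifies over all release dates. This matters here, because the release dates on the local clocks depend on the random choices.

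\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the $M$ that attains $\Gamma$. For (i), apply Theorem~\ref{thm:reduction} with SRPT if $\alpha=0$, and with the rule of Theorem~\ref{thm:slf} otherwise.

For (ii), sample one rule from Lemma~\ref{lem:mlf} and use it in all phases. We have $p_{\max}/n\le Z/\varphi(M)$. So if the rule is local, then Theorem~\ref{thm:reduction} gives $\norm F=\cO(\Gamma\log^5n)\,Z$. In any case, the real schedule is non-idling, so $F_j\le np_{\max}$ for all $j$ and $\norm F\le n^2Z$. The failure event therefore adds at most $Z$ to the expected cost.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unknown}]
Choose $M=\infty$ and the base rule from part (i) above, for which $\delta=0$. The algorithm then does not use $n$. We have $\varphi(k)=k^{1/p}$ and $K=\lceil n^{1-1/p}\rceil$, so Theorem~\ref{thm:reduction} gives the ratio $\cO(n^{(p-1)/p^2}\log n)$.
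\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorems~\ref{thm:main} and~\ref{thm:lb}, it suffices to estimate $\Gamma$.

(a) The two terms in $\Gamma$ are $(n/M)^{1/p}$ and $\Theta(M^{(p-1)/p^2})$. They balance at $M=\Theta(n^{p/(2p-1)})$, which gives $\Gamma=\Theta(n^{(p-1)/(p(2p-1))})$.

(b) For $\Top_k$, the choice $M=k$ gives $\Gamma=1$. The second objective has $\varphi(k)=\frac{k+a}{1+a}$ after scaling. The choice $M=n$ gives $K_M\le a+2$, and hence $\Gamma\le2$.

(c) For any norm, let $M=\lceil n^{2/3}\rceil$. Then $\varphi(n)/\varphi(M)\le n/M\le n^{1/3}$. Moreover, $K_M\le M$ and $\varphi(K_M)\le K_M$, so $\varphi(K_M)\le\min\{\varphi(M),2M/\varphi(M)\}\le\sqrt{2M}$. Hence $\Gamma=\cO(n^{1/3})$.

Conversely, let $R=\lfloor n^{1/3}\rfloor$ and $\norm v=\max\{\Top_R(v),\norm v_1/R\}$. If $M\le R^2$, then $\varphi(M)\le R$ and $\varphi(n)\ge R^2$. If $M>R^2$, then $\varphi(M)=M/R$, so $K_M=R$ and $\varphi(K_M)=R$. Hence $\Gamma\ge R$.
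\end{proof}

\section{Conclusion}

Up to logarithmic factors, the competitive ratio of a symmetric norm of flow times depends only on the values of the norm on $0/1$-vectors. It is the same for clairvoyant, $\alpha$-clairvoyant, and randomized non-clairvoyant algorithms. The polynomial lower bounds for $\ell_p$-norms thus come from uncertainty about future arrivals. Uncertainty about processing times adds only a polylogarithmic factor for randomized algorithms.

We have not determined the exact logarithmic factors, nor the right dependence on $\alpha$. Our non-clairvoyant algorithm needs to know $n$. It would also be interesting to obtain a similar characterization for deterministic non-clairvoyant algorithms, and for parallel machines, where non-idling schedules no longer agree on the remaining work.

\appendix

\section{A Non-Clairvoyant Base Rule and the Proof of Lemma~\ref{lem:mlf}}\label{app:mlf}

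We use multilevel feedback with random thresholds, as in~\cite{KP03,BL04}. Those papers bound the expected total flow time. We need a guarantee that holds for all release dates at once, so we give a full proof.

Let $\lambda:=\lceil8\log n\rceil$. For every job index $j$ and every integer $\ell\ge0$, independently draw $g_{j,\ell}\in\{0,\ldots,\lambda\}$ with $\Pr[g_{j,\ell}=i]=2^{-(i+1)}$ for $i<\lambda$ and $\Pr[g_{j,\ell}=\lambda]=2^{-\lambda}$. Set
\[
q_{j,\ell}:=2^\ell\Big(1-\frac{g_{j,\ell}}{4\lambda}\Big)\in\big[\tfrac34\cdot2^\ell,\,2^\ell\big].
\]
The \emph{level} of an unfinished job $j$ is the smallest $\ell$ such that $j$ has received less than $q_{j,\ell}$ units of work. The rule always processes the job of smallest index in the lowest nonempty level.

We say that $j$ \emph{passes} level $\ell$ if $p_j>q_{j,\ell}$. It passes \emph{safely} if $p_j-q_{j,\ell}>2^\ell/(4\lambda)$, and \emph{narrowly} otherwise. These notions do not depend on release dates.

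\begin{lemma}\label{lem:safe}
With probability at least $1-2n^{-5}$, the following holds for every level $\ell$ and every interval of job indices. If $W$ jobs of the interval pass $\ell$ safely, then at most $3W+2\lambda$ of its jobs pass~$\ell$.
\end{lemma}

\begin{proof}
A narrow pass requires $p_j\in(\frac34\cdot2^\ell,\frac54\cdot2^\ell]$. So each job can pass narrowly at no more than one level, and at most $n$ levels need to be considered. With probability at least $1-n2^{-\lambda}$, no job passes narrowly with $g_{j,\ell}=\lambda$.

Fix a level $\ell$ and an interval, and let $U$ be the number of its jobs that pass narrowly with $g_{j,\ell}<\lambda$. For a job $j$, at most one value $i$ of $g_{j,\ell}$ gives a narrow pass, and all larger values then give a safe pass. If $i<\lambda$, then $\Pr[g_{j,\ell}>i]=\Pr[g_{j,\ell}=i]$. So every job is at least as likely to be counted in $W$ as in $U$. By independence, $\EX[(3/2)^U2^{-W}]\le1$. By Markov's inequality, with probability at least $1-2^{-\lambda}$ we have $(3/2)^U\le2^{W+\lambda}$, and hence $U\le2(W+\lambda)$. A union bound over at most $n^3$ pairs of a level and an interval completes the proof.
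\end{proof}

\begin{lemma}\label{lem:level}
Assume the event of Lemma~\ref{lem:safe}, and consider any instance as in Definition~\ref{def:local}. At every time $t$, every level contains at most $32\lambda\cdot\opt(t)$ jobs.
\end{lemma}

\begin{proof}
Fix a level $\ell$ that is nonempty at time $t$, and let $i$ and $i'$ be its smallest and largest index. Let $S$ be the set of released, unfinished jobs at time $t$ in a schedule with $|S|=\opt(t)$. Since our rule is non-idling, we have $|S|\ge1$.

We first bound the remaining work in the level. Let $s$ be the earliest time such that some job has level at most $\ell$ at every time in $[s,t]$. Let $J$ be the set of jobs released in $[s,t]$. By the choice of $s$, every job that has level at most $\ell$ at some time in $[s,t]$ belongs to $J$. So the rule spends all of $[s,t]$ on $J$, and it gives each job at most $2^\ell$ units of work. The other schedule completes $J\setminus S$ within $[s,t]$, so $p(J\setminus S)\le t-s$. Hence, the remaining work of $J\setminus S$ under our rule is at most the work that the rule has done on $J\cap S$. In particular, the jobs of level $\ell$ outside $S$ have total remaining work at most $2^\ell|S|$.

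Next, we describe the level. Among the released, unfinished jobs, the level is nonincreasing in the index. Indeed, a job arrives in level $0$, and it moves up only when all unfinished jobs of smaller index are in higher levels. It follows that no job $j>i$ has been processed in level $\ell$ or higher. At such a moment, $i$ would have had a level at least that of $j$ and at most $\ell$. Both jobs would have been in level $\ell$, where $i$ has priority.

If $\ell=0$, then all jobs of the level other than $i$ are untouched and have remaining work at least~$1$. So the level contains at most $2|S|+1$ jobs.

If $\ell\ge1$, then the level consists exactly of the jobs in $\{i,\ldots,i'\}$ that pass level $\ell-1$. Each such job $j\ne i$ has received exactly $q_{j,\ell-1}$ units of work. If it passes safely, then its remaining work exceeds $2^\ell/(8\lambda)$. So at most $8\lambda|S|+|S|+1\le10\lambda|S|$ jobs in $\{i,\ldots,i'\}$ pass safely. By Lemma~\ref{lem:safe}, the level contains at most $30\lambda|S|+2\lambda\le32\lambda|S|$ jobs.
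\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mlf}]
Call a level $\ell$ \emph{low} if $2^\ell\le p_{\max}/n^2$. Each job receives at most $p_{\max}/n^2$ units of work in low levels, and the rule works on a low level whenever one is nonempty. So the times at which a low level is nonempty have measure at most $p_{\max}/n$. At all other times, every nonempty level $\ell$ satisfies $p_{\max}/n^2<2^\ell<\frac83p_{\max}$. There are at most $2\log n+3$ such levels. By Lemmas~\ref{lem:safe} and~\ref{lem:level}, we can take $\rho:=32\lambda\lceil2\log n+3\rceil$.
\end{proof}

\section{Lower Bounds}\label{app:lb}

Fix a randomized clairvoyant algorithm. We build each instance piece by piece. Every choice depends only on expectations over the algorithm's random bits, so the adversary is oblivious.

For readability, we allow processing times below $1$. In an instance with $n$ jobs they will be at least $1/n$, and scaling time restores our convention. When $n$ is prescribed and we have used fewer jobs, we append jobs of size $1/n$ at the end, spaced far apart. This increases the optimum by at most~$1$. In this appendix, \emph{volume} means remaining work in the algorithm's schedule.

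\subsection{Cascades}

Let $D$, $d$, and $N$ be positive integers. A \emph{cascade} that starts at time $u$ consists of the following jobs.
\begin{itemize}
\itemsep0pt
\item \emph{Layer $0$} is one job of size $1$, released at time $u$.
\item For $i=1,\ldots,d$, \emph{layer $i$} consists of $2^iD$ jobs of size $2^{-i}$. They are released during the interval $[u+(i-1)D,\,u+iD)$, one every $2^{-i}$ time units, starting at its left end.
\item The \emph{final stream} consists of $N$ jobs of size $2D/N$. They are released in the same way during $[u+dD,\,u+(d+2)D)$.
\end{itemize}
For $0\le i<d$, \emph{cutting the cascade at $i$} means that we omit everything after layer $i+1$. The following observation describes two offline schedules.

\begin{observation}\label{obs:offline}
\begin{enumerate}[(a)]
\itemsep0pt
\item A cascade cut at $i$ has at most $2^{i+2}D$ jobs. FIFO gives each of them a flow time of at most $2$.
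\item Every cascade, cut or not, has a schedule of total flow time at most $(2d+5)D$.
\end{enumerate}
\end{observation}

For (b), process the job of layer $0$ last and every other job on arrival. The former has flow time at most $(d+2)D+1$, and the others have total flow time at most $(d+2)D$.

The jobs after layer $0$ fill the machine, so an algorithm must carry one unit of work through the cascade. The next lemma shows that it either keeps many jobs of some layer waiting, or passes this work on to the final stream. For $0\le i\le d$, let $v_i$ be the minimum of $1$ and the volume of layer $i$ at time $u+(i+1)D$. Then
\begin{equation}\label{eq:waiting}
\text{at least $2^iv_i$ jobs of layer $i$ have flow time at least $D$.}
\end{equation}
The distribution of $v_i$ does not change if we cut the cascade at $i$.

\begin{lemma}\label{lem:cascade}
For any jobs released before the cascade, one of the following holds.
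\begin{enumerate}[(I)]
\itemsep0pt
\item There is an $i<d$ with $\EX[v_i]\ge\frac1{4d}$.
\item $\EX[v_d]\ge\frac14$.
\item The expected total flow time of the final stream is at least $N/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (I) and (II) do not hold. Then $V:=\sum_{i=0}^dv_i$ satisfies $\EX[V]<\frac12$. Consider a time $t\in[u+(d+1)D,\,u+(d+2)D)$. The cascade has released at least $1+t-u$ units of work by time $t$, so its volume is at least $1$. If $V<1$, then the layers have total volume at most $V$ at time~$t$. So in every case, the final stream has volume at least $1-V$. It therefore has at least $(1-V)N/(2D)$ unfinished jobs. Integrating over $t$ and taking expectations gives (III).
\end{proof}

\subsection{Symmetric Norms and the Proof of Theorem~\ref{thm:lb}}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Every competitive ratio is at least $1$, so we may assume that $\Gamma\ge64$. Let $M$ be the largest integer in $\{1,\ldots,n\}$ with $\varphi(n)/\varphi(M)\ge\Gamma$. It exists, because the choice $M=1$ in the definition of $\Gamma$ shows that $\varphi(n)\ge\Gamma$. By Observation~\ref{obs:norm}(b), we have $n\ge64M$.

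Let $K:=K_M$. The maximality of $M$ and the definition of $\Gamma$ give $\varphi(K_{M+1})\ge\Gamma$. Since $K_{M+1}\le K+1\le2K$, we obtain $\varphi(K)\ge\Gamma/2$. Set
\[
D:=\lceil\varphi(M)\rceil,\qquad d:=\lceil\log K\rceil,\qquad N:=\lfloor n/2\rfloor .
\]
Then $KD\le4M$, $K\le2^d<2K\le n$, and $d=\cO(\log n)$.

We release cascades one after another, each starting two time units after the previous one ends. If (I) holds for the current cascade, then we cut it at such an index $i$ and call $2^i$ its \emph{weight}. Otherwise, we release it in full and stop. We also stop as soon as the total weight is at least $K$.

\paragraph{Case 1: All cascades are cut.}
Every weight is less than $K$, so the total weight lies in $[K,2K)$. By Observation~\ref{obs:offline}(a), there are at most $8KD\le32M\le n$ jobs, and FIFO shows that $Z\le2\varphi(32M)+1\le65D$.

Let $Y$ be the sum of $2^iv_i$ over the cascades, where $i$ is the index of the respective cut. Then $Y\le2K$ and $\EX[Y]\ge K/(4d)$. By~\eqref{eq:waiting}, at least $Y$ jobs have flow time at least $D$. Observation~\ref{obs:norm}(b) gives $\norm F\ge DY\varphi(2K)/(2K)$. Hence $\EX\norm F\ge D\varphi(K)/(8d)$, and the ratio is $\Omega(\Gamma/d)$.

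\paragraph{Case 2: The last cascade is not cut.}
The earlier cascades have total weight less than $K$, so they contain at most $4KD\le16M$ jobs. The layers of the last cascade contain at most $2^{d+1}D\le16M$ jobs. With the final stream, there are at most $32M+N\le n$ jobs. Use FIFO for the earlier cascades and Observation~\ref{obs:offline}(b) for the last. This shows that
\[
Z\le2\varphi(16M)+(2d+5)D+1=\cO(dD).
\]
By Lemma~\ref{lem:cascade}, (II) or (III) holds for the last cascade. If (II) holds, then~\eqref{eq:waiting} gives $\norm F\ge Dv_d\,\varphi(2^d)$, and thus $\EX\norm F\ge D\varphi(K)/4\ge D\Gamma/8$. If (III) holds, then Observation~\ref{obs:norm}(a) gives
\[
\EX\norm F\ge\frac{\varphi(n)}n\cdot\frac N4\ge\frac{\varphi(n)}{12}\ge\frac{\Gamma\varphi(M)}{12}\ge\frac{D\Gamma}{24}.
\]
In both cases the ratio is $\Omega(\Gamma/d)$.
\end{proof}

\subsection{Unknown Number of Jobs and the Proof of Theorem~\ref{thm:unknown}}

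\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unknown}]
Let $\beta:=(p-1)/p^2$. For an arbitrarily large integer $D$, set $d:=\lceil(p^2-1)\log D\rceil$ and $N:=2^dD$. We release one cascade, and we cut it at a suitable index if (I) holds. Let $n$ be the resulting number of jobs. Then $n\ge D$, so $d=\cO(\log n)$. Since the algorithm is not told $n$, we may scale time by $2^d$ in advance to make all sizes at least~$1$. For every $i$, we have
\begin{equation}\label{eq:mean}
\max\{2^{i/p},\,D^{1-1/p}\}\ge\big(2^{i/p}\big)^{1-1/p}\big(D^{1-1/p}\big)^{1/p}=(2^iD)^\beta .
\end{equation}

Suppose that we cut at $i$. Then $n\le2^{i+2}D$, and~\eqref{eq:waiting} gives $\EX\norm F_p\ge D2^{i/p}/(4d)$. By Observation~\ref{obs:offline}, we have $Z\le\min\{2(2^{i+2}D)^{1/p},(2d+5)D\}$. So the ratio is $\Omega(\max\{D^{1-1/p},2^{i/p}\}/d^2)$, which is $\Omega(n^\beta/d^2)$ by~\eqref{eq:mean}.

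Otherwise, we have $N\le n\le3N$ and $Z\le(2d+5)D$. If (II) holds, then the ratio is $\Omega(2^{d/p}/d)$. Since $2^{d/p}\ge D^{1-1/p}$, this is $\Omega(n^\beta/d)$ by~\eqref{eq:mean}. If (III) holds, then $\EX\norm F_p\ge n^{1/p}/12$. Since $n\ge D^{p^2}$, the ratio is $\Omega(n^{1/p-1/p^2}/d)=\Omega(n^\beta/d)$.
\end{proof}

\subsection{Top-$k$ Norms and the Proof of Theorem~\ref{thm:topk}}

Here we let the backlog grow by one unit in each step. The algorithm must either keep the latest, smallest jobs waiting, or delay a whole stream by the accumulated backlog.

\begin{proof}[Proof of Theorem~\ref{thm:topk}]
Let $b\ge2$ be an integer, $k:=b^{b+1}$, and $n:=2bk^2$. Then $b=\Theta(\log n/\log\log n)$.

A \emph{ladder} consists of up to $b$ consecutive steps, each of duration $b$. At the start of step $i$, we release \emph{batch $i$}, which has $b^i$ jobs of size $b^{-i}$. During the step, we also release $k$ \emph{stream jobs} of size $b/k$, one every $b/k$ time units, beginning at the start of the step. Let $w_i\le1$ be the volume of batch $i$ at the end of step $i$.

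We end the ladder after the first step $i$ with $\EX[w_i]\ge\frac12$, and we call $b^i$ its \emph{weight}. If there is no such step, then the ladder has $b$ steps and weight $b^b$, and we end the instance. We release ladders, separated by pauses of length $b$, until the instance ends or the total weight is at least $k/2$. Every weight is at most $k/2$, so the total weight is at most $k$. There are at most $k$ ladders with at most $2bk$ jobs each, and hence at most $n$ jobs.

We first bound the optimum. In a ladder with $i$ steps, postpone batches $1,\ldots,i-1$ to the pause, and use FIFO for all other jobs. These other jobs have flow time at most $2$. A job of batch $l<i$ has flow time at most $(i-l+2)b$. So the postponed jobs have total flow time at most
\[
\sum_{l<i}b^l(i-l+2)\,b\le b^i\sum_{e\ge1}(e+2)\,2^{1-e}=8b^i .
\]
Therefore $Z\le2k+8k+1\le11k$.

Suppose that every ladder ends with a step $i$ such that $\EX[w_i]\ge\frac12$. Let $Y$ be the sum of $b^iw_i$ over these last steps. Then $Y\le k$ and $\EX[Y]\ge k/4$, and at least $Y$ jobs have flow time at least $b$. Hence $\EX[\Top_k(F)]\ge bk/4$.

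Otherwise, the last ladder has $\EX[w_i]<\frac12$ for all $i\le b$. Throughout step $i$, its volume is at least $i$. Batch $i$ has volume at most $1$, and each batch $l<i$ has volume at most $w_l$. So its stream jobs have expected volume at least $(i-1)/2$, and their expected contribution to the total flow time during this step is at least $k(i-1)/2$. Summing over the steps, the $bk$ stream jobs of this ladder have expected total flow time at least $kb(b-1)/4$. The $k$ largest of these flow times make up at least a $1/b$-fraction of the total. Hence $\EX[\Top_k(F)]\ge k(b-1)/4$.

In both cases, the competitive ratio is at least $(b-1)/44$.
\end{proof}

\end{document}
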